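\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\modu}{mod}
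\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\sCM}{\underline{\CM}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\smod}{\underline{\modu}\,}
\newcommand{\Lot}{\otimes^{L}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Rigidity and higher preprojective algebras]{A rigidity criterion for stable categories of higher preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be an algebra of global dimension at most $n$ whose $(n+1)$-preprojective algebra $\tL$ is finite dimensional. Assuming the vosnex property, Iyama and Oppermann identified the stable category of Cohen-Macaulay $\tL$-modules with the $(n+1)$-Amiot cluster category of $\sEnd_\Lambda(\tL)$. We show that their description is valid if and only if $\tL$ is $n$-rigid as a $\Lambda$-module. We extend it to finite dimensional quotients of $\tL$, where $\tL$ itself may be infinite dimensional. Finally we show that the statement without any hypothesis is false for every $n\ge3$, even for self-injective $\tL$: a rational elliptic surface gives rise to algebras which are not $n$-representation-finite, and for which $\tL$ is self-injective but not stably $(n+1)$-Calabi-Yau.
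\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stable module category of a preprojective algebra of Dynkin type is $2$-Calabi-Yau. It contains a cluster tilting object \cite{GLS}, and Amiot \cite{Am} explained this by identifying it with the cluster category of a stable Auslander algebra. Iyama and Oppermann \cite{IO} carried these results over to higher dimensions. With an algebra $\Lambda$ of global dimension at most $n$ they associated the $(n+1)$-preprojective algebra
\[ \tL=T_\Lambda\Ext^n_\Lambda(D\Lambda,\Lambda)=\bigoplus_{a\ge0}\tL_a, \]
and they called $\Lambda$ $\tau_n$-finite if $\tL$ is finite dimensional. Their main theorem \cite[Theorem~1.2]{IO} states that if $\Lambda$ is $\tau_n$-finite and has the \emph{vosnex property}, then $\tL$ is Iwanaga-Gorenstein of dimension at most $1$, and
\[ \sCM(\tL)\approx\CC^{n+1}_\Gamma\qquad\text{for }\Gamma=\sEnd_\Lambda(\tL). \]
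In terms of Keller's derived preprojective algebra $\bPi$, which has $\Ho^0(\bPi)=\tL$, the vosnex property means $\Ho^{-i}(\bPi)=0$ for $1\le i\le n-2$. It is vacuous for $n\le2$ and holds for $n$-representation-finite algebras. For $n\ge3$ it already fails for the $n$-th tensor power of the path algebra of type $A_2$.

Later work has given new approaches to the $n$-representation-finite case \cite{Ya,Wu} and new examples of it \cite{CIM}. Amiot and Oppermann \cite{AO} showed that certain stably Calabi-Yau graded algebras of Gorenstein dimension at most $n-1$ are $(n+1)$-preprojective algebras. They proved the converse for $n\le2$ and for $n$-representation-finite $\Lambda$. The tilting theory behind the equivalence has been developed for graded algebras of Gorenstein dimension at most $1$ in \cite{KMY}.

Here we determine the exact range in which the description of Iyama and Oppermann holds. We work over a perfect field. A module $M$ is \emph{$m$-rigid} if $\Ext^i(M,M)=0$ for $0<i<m$. We write $T=\bigoplus_{a\ge1}\tL(a)_{\ge0}$. Up to notation this is the tilting object used in \cite[Section~5]{IO}.

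\begin{theorem}[Theorems~\ref{thm.gor}, \ref{thm.equiv} and \ref{thm.converse}]\label{thm.A}
Let $\Lambda$ be a $\tau_n$-finite algebra of global dimension at most $n$, and $\Gamma=\sEnd_\Lambda(\tL)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\tL$ is $n$-rigid as a right $\Lambda$-module.
\item[(b)] $\tL$ is Iwanaga-Gorenstein, $T$ is Cohen-Macaulay, $\gld\Gamma\le n+1$, and there is a triangle equivalence $\CC^{n+1}_\Gamma\approx\sCM(\tL)$ sending $\Gamma$ to $T$.
\item[(c)] $\tL$ is Iwanaga-Gorenstein, $-\Lot_\Gamma T\colon\perf\Gamma\to\sCM^\Z(\tL)$ is an equivalence, and $(-1)[n+1]$ is a Serre functor of $\sCM^\Z(\tL)$.
\item[(d)] $\tL\oplus T$ is an $(n+1)$-rigid $\tL$-module.
\end{enumerate}
If they hold, then $\sCM(\tL)$ is $(n+1)$-Calabi-Yau, $T$ is an $(n+1)$-cluster tilting object in it, and the Gorenstein dimension of $\tL$ is $n-s$, where $s=\min\{i>0\mid\Ho^{-i}(\bPi)\ne0\}$.
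\end{theorem}

The vosnex property implies (a) by \cite[Proposition~5.3]{IO}. So it is exactly the case of Gorenstein dimension at most $1$ in Theorem~\ref{thm.A}. The theorem also covers the $n$-complete algebras of \cite{I1}, after passing to the opposite algebra, and all $\tau_n$-finite tensor products of $n$ hereditary algebras. Among the latter the largest possible Gorenstein dimension $n-1$ occurs (see Section~\ref{subsect.examples}).

The implication from (a) to the other statements does not depend on $\tL$ being finite dimensional, provided we pass to a suitable quotient.

\begin{theorem}[Theorems~\ref{thm.gor} and \ref{thm.equiv}]\label{thm.B}
Let $\Lambda$ be any algebra of global dimension at most $n$. Let $J\subseteq\tL_{>0}$ be a graded ideal such that $A=\tL/J$ is finite dimensional, $\Hom_{\tL}(J,A)=0$, and $A$ is $n$-rigid as a $\Lambda$-module. Put $\Gamma=\sEnd_\Lambda(A)$.
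\begin{enumerate}
\item $A$ is Iwanaga-Gorenstein of dimension at most $n$, and $\sCM(A)$ is $(n+1)$-Calabi-Yau.
\item We have $\gld\Gamma\le n+1$, and there are triangle equivalences $\sCM^\Z(A)\approx\DD_\Gamma$ and $\sCM(A)\approx\CC_\Gamma^{n+1}$.
\item $\bigoplus_{a\ge1}A_{\ge a}$ is an $(n+1)$-cluster tilting object in $\sCM(A)$.
\end{enumerate}
\end{theorem}

This applies to all truncations $\tL/\tL_{\ge r}$ when $\Lambda$ is $n$-representation-infinite. For $n=1$, results of this kind for quotients of preprojective algebras were obtained in \cite{BIRS,ART,Ki}, and higher analogues are asked for in \cite[Problem~5.19]{I2}. For $r=2$ compare Hanihara's realization of higher cluster categories as singularity categories \cite[Theorem~9.1]{Ha}.

One might hope that some equivalence $\sCM(\tL)\approx\CC^{n+1}_\Gamma$, not necessarily the one in (b), exists for every $\tau_n$-finite algebra. This holds for $n\le2$ by \cite{IO}, and we show that it fails for all other $n$.

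\begin{theorem}\label{thm.C}
Let $n\ge3$.
\begin{enumerate}
\item \textup{(Example~\ref{ex.nongor})} There is a $\tau_n$-finite algebra $\Lambda$ of global dimension $n$ such that $\tL$ is not Iwanaga-Gorenstein.
\item \textup{(Theorem~\ref{thm.surface})} There is a $\tau_n$-finite algebra $\Lambda$ of global dimension $n$ such that $\tL$ is self-injective, $\Lambda$ is not $n$-representation-finite, and $\smod\tL$ is not $m$-Calabi-Yau for any $m\ge0$.
\end{enumerate}
\end{theorem}

By \cite[Corollary~3.7]{IO}, an algebra is $n$-representation-finite if and only if it has the vosnex property and $\tL$ is self-injective. Part (2) shows that the vosnex property can be omitted there precisely when $n\le2$.

The proofs in \cite{IO} use resolutions in a cluster tilting subcategory, and rely on the Gorenstein dimension being at most $1$. We compare extensions over $A$ with extensions over $\bPi$ instead. The point is that rigidity forces $\RHom_{\bPi}(A,A)$ to have just two cohomology groups, $A$ and $DA$. The final step from graded to ungraded modules uses a Morita theorem of Hanihara and Iyama \cite{HI}.

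\section{Background and notation}

Throughout, $k$ is a perfect field, $D=\Hom_k(-,k)$, $n\ge1$, and $\Lambda$ is a finite dimensional $k$-algebra with $\gld\Lambda\le n$. Modules are right modules. We write $\DD_\Lambda$ for the bounded derived category of $\modu\Lambda$, $\Se=-\Lot_\Lambda D\Lambda$ for its Serre functor, and $\Se_n=\Se[-n]$. By \cite[Lemma~3.2]{IO} we have
\begin{equation}\label{eq.aisles}
\Se_n\DD^{\ge0}_\Lambda\subseteq\DD^{\ge0}_\Lambda\qquad\text{and}\qquad\Se_n^{-1}\DD^{\le0}_\Lambda\subseteq\DD^{\le0}_\Lambda.
\end{equation}
The bimodule $E=\Ext^n_\Lambda(D\Lambda,\Lambda)$ defines an adjoint pair of endofunctors
\[ \tau_n^-=-\otimes_\Lambda E=\Ho^0\Se_n^{-1},\qquad\tau_n=\Hom_\Lambda(E,-)=\Ho^0\Se_n \]
of $\modu\Lambda$. The first vanishes on injective modules, the second on projective modules. We have $\tL_a=\tau_n^{-a}\Lambda=\Ho^0(\Se_n^{-a}\Lambda)$.

\subsection{Cohen-Macaulay modules}

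Let $A$ be a non-negatively graded algebra. For a graded module $X$ we put $X(j)_i=X_{i+j}$, and $X_{<j}=X/X_{\ge j}$. The word ``degree'' refers to this grading unless we say ``cohomological degree''. A superscript $\Z$ indicates graded modules and maps of degree $0$.

Assume $A$ is finite dimensional and Iwanaga-Gorenstein, that is, of finite injective dimension on both sides. We use the following standard facts (see \cite{Bu}, and \cite[Section~2]{AO} for the graded case). The stable category $\sCM(A)$ is equivalent to $\DD_A/\perf A$. We identify the two, so every finite dimensional module is an object of $\sCM(A)$, and $\sHom$ denotes morphisms there. This category is $\Hom$-finite and Krull-Schmidt, with Serre functor $-\Lot_ADA[-1]$. Each object $X$ has a \emph{complete resolution} $P$. This is an acyclic complex of finitely generated projective modules such that $\sHom_A(X,Y[i])\cong\Ho^i\Hom_A(P,Y)$, naturally in the module $Y$. The same statements hold for $\sCM^\Z(A)$.

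\subsection{Derived preprojective algebras}

Since $k$ is perfect, $\RHom_{\Lambda^e}(\Lambda,\Lambda^e)[n]$ is represented by a complex $\Theta$ of finitely generated projective bimodules in cohomological degrees $-n,\dots,0$. We have $-\otimes_\Lambda\Theta\cong\Se_n^{-1}$. The derived preprojective algebra is the tensor DG algebra $\bPi=T_\Lambda\Theta$, graded by placing $\Theta$ in degree $1$. It lives in non-positive cohomological degrees, and $\Ho^0(\bPi)=\tL$.

Thus $\tL$-modules form the heart of the standard t-structure on the derived category $\DD(\bPi)$. In particular $\Hom$ and $\Ext^1$ between them are the same over $\bPi$ and over $\tL$. There is an exact sequence of bimodules
\begin{equation}\label{eq.bimod}
0\to\bPi\otimes_\Lambda\Theta\otimes_\Lambda\bPi\to\bPi\otimes_\Lambda\bPi\to\bPi\to0.
\end{equation}

\begin{theorem}[Keller {\cite[Theorem~4.8]{K3}, \cite[Lemma~4.1]{K2}}]\label{thm.keller}
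The DG algebra $\bPi$ is homologically smooth and bimodule $(n+1)$-Calabi-Yau. In particular every $X\in\DD(\bPi)$ with finite dimensional total cohomology is perfect, and there is an isomorphism
\begin{equation}\label{eq.CY}
D\Hom_{\bPi}(X,Y)\cong\Hom_{\bPi}(Y,X[n+1]),
\end{equation}
natural in such $X$ and in $Y\in\DD(\bPi)$. The same holds for $\bPi^{\op}$.
\end{theorem}

The Calabi-Yau isomorphism comes from dualizing \eqref{eq.bimod}. This interchanges the two left-hand terms, which are generated in degrees $1$ and $0$. So it is homogeneous, of the form $\RHom_{\bPi^e}(\bPi,\bPi^e)[n+1]\cong\bPi(1)$. For graded $X$ and $Y$ with finite dimensional total cohomology, \eqref{eq.CY} therefore restricts to
\[ D\Hom^\Z_{\bPi}(X,Y)\cong\Hom^\Z_{\bPi}(Y,X(-1)[n+1]). \]

For finite dimensional $\tL$-modules $X$ and $Y$, the sequence \eqref{eq.bimod} yields a triangle
\[ \RHom_{\bPi}(X,Y)\to\RHom_\Lambda(X,Y)\to\RHom_\Lambda(\Se_n^{-1}X,Y)\to. \]
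By Serre duality in $\DD_\Lambda$ we obtain exact sequences
\begin{equation}\label{eq.les}
D\Ext^{n+1-i}_\Lambda(Y,X)\to\Ext^i_{\bPi}(X,Y)\to\Ext^i_\Lambda(X,Y).
\end{equation}
In particular $\Ext^i_{\bPi}(X,Y)=0$ unless $0\le i\le n+1$.

\subsection{Amiot cluster categories}

Let $\Gamma$ be an algebra with $\gld\Gamma\le m$. Its $m$-Amiot cluster category $\CC^m_\Gamma$ is the triangulated hull of $\DD_\Gamma/\Se_m$ (see \cite{K1} and \cite[Appendix]{IO}). In other words, it is the triangulated subcategory generated by the image of $\DD_\Gamma$ in the perfect derived category of the DG orbit algebra $\Gamma/D\Gamma[-m]$. The image of $\Gamma$ is the free module. Up to quasi-equivalence, a DG orbit algebra depends only on the quasi-isomorphism class of the pair formed by the algebra and the bimodule.

\begin{theorem}[Amiot \cite{Am}, Guo \cite{Guo}; see {\cite[Section~2]{IO}}]\label{thm.amiot}
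If $\CC^m_\Gamma$ is $\Hom$-finite, then it is $m$-Calabi-Yau, and the image of $\Gamma$ is an $m$-cluster tilting object.
\end{theorem}

\begin{theorem}[Hanihara-Iyama {\cite[Morita theorem for Adams graded dg categories]{HI}}]\label{thm.HI}
Let $G=\bigoplus_{j\in\Z}G_j$ be a DG algebra with an additional $\Z$-grading. Assume that $\perf^\Z G=\thick G$, that is, all degree shifts $G(j)$ belong to $\thick G$. Then $G$ is graded quasi-equivalent to the DG orbit algebra $G_0/G_{-1}$.
\end{theorem}

\subsection{Rigid quotients}

\begin{definition}
A \emph{rigid quotient} of $\tL$ is a finite dimensional algebra $A=\tL/J$, where $J\subseteq\tL_{>0}$ is a graded ideal, such that $\Hom_{\tL}(J,A)=0$ and $A$ is $n$-rigid as a $\Lambda$-module.
\end{definition}

For $J=0$ this says that $\Lambda$ is $\tau_n$-finite and satisfies condition (a) of Theorem~\ref{thm.A}.

\begin{notation}
For any finite dimensional quotient $A=\tL/J$ by a graded ideal $J\subseteq\tL_{>0}$ we set
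\[ T_a=A(a)_{\ge0}\quad(a\ge0),\qquad T=\bigoplus_{a\ge1}T_a,\qquad\Gamma=\sEnd_\Lambda(A). \]
Here $\sEnd_\Lambda$ denotes endomorphisms modulo those factoring through projective modules. As an ungraded module, $T_a$ is $A_{\ge a}$.
\end{notation}

The first lemma does not use rigidity.

\begin{lemma}\label{lem.hom}
Assume $\Hom_{\tL}(J,A)=0$, and let $a\ge0$.
\begin{enumerate}
\item The kernel $L$ of the multiplication map $A_a\otimes_\Lambda\tL\twoheadrightarrow A_{\ge a}$ satisfies $\Hom_{\tL}(L,A)=0$.
\item We have $\Hom^\Z_A(T_a,A(b))\cong\Hom_\Lambda(A_a,A_b)$ for all $b\in\Z$. This space vanishes if $a\ge1$ and $b\le0$.
\item We have $\End^\Z_A(T)\cong\End_\Lambda(A_{>0})\cong\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\tL_a\otimes_\Lambda\tL=\tL_{\ge a}$, we have $L=J_{\ge a}/J_a\tL$. As $\tL$ is generated in degrees $0$ and $1$, the submodule $J_{\le a}\tL$ of $J$ agrees with $J$ in degrees at most $a$, and with $J_a\tL$ in degrees at least $a$. So $L\cong J/J_{\le a}\tL$ is a quotient of $J$.

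(2) The isomorphism follows from (1) by adjunction. For $a\ge1$ the module $A_a$ is a quotient of $\tau_n^-A_{a-1}$, and $\Hom_\Lambda(\tau_n^-A_{a-1},\Lambda)=\Hom_\Lambda(A_{a-1},\tau_n\Lambda)=0$.

(3) Any map $T_a\to A(b)$ has image in $T_b$. So the claim follows from (2).
\end{proof}

The next lemma is the only place where rigidity enters the proof of Theorem~\ref{thm.B}.

\begin{lemma}\label{lem.key}
If $A$ is a rigid quotient, then $\Ext^i_{\bPi}(A_{\ge a},A)=0$ for all $a\ge0$ and $1\le i\le n$.
\end{lemma}

\begin{proof}
For $2\le i\le n-1$ both outer terms of \eqref{eq.les} vanish, since $A_{\ge a}$ is a direct summand of $A$ as a $\Lambda$-module.

For $i=n$ the space is dual to $\Ext^1_{\tL}(A,A_{\ge a})$ by \eqref{eq.CY}. This is a quotient of $\Hom_{\tL}(J,A_{\ge a})\subseteq\Hom_{\tL}(J,A)=0$.

There remains the case $i=1<n$. By Lemma~\ref{lem.hom}(1), the space $\Ext^1_{\tL}(A_{\ge a},A)$ embeds into $\Ext^1_{\tL}(A_a\otimes_\Lambda\tL,A)$. By adjunction, an extension of $A_a\otimes_\Lambda\tL$ by $A$ splits as soon as its pullback to $A_a$ splits over $\Lambda$. So the latter space embeds into $\Ext^1_\Lambda(A_a,A)=0$.
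\end{proof}

\section{The Iwanaga-Gorenstein and Calabi-Yau properties}\label{sect.gor}

In this section $A=\tL/J$ is a finite dimensional graded quotient of $\tL$. We only assume
\begin{equation}\label{eq.star}
\Ext^i_{\bPi}(A,A)=0\qquad\text{for }1\le i\le n.
\end{equation}
By Lemma~\ref{lem.key} this holds for rigid quotients. We denote by $I$ the kernel of the surjection $\bPi\to A$. It is a DG ideal, and it is perfect on both sides because $A$ is.

\begin{theorem}\label{thm.gor}
Assume \eqref{eq.star}.
\begin{enumerate}
\item $A$ is Iwanaga-Gorenstein of dimension at most $n$.
\item $\sCM(A)$ is $(n+1)$-Calabi-Yau, and $(-1)[n+1]$ is a Serre functor of $\sCM^\Z(A)$.
\item If $J=0$, then the Gorenstein dimension of $A$ is $n-s$, where $s=\min\{i>0\mid\Ho^{-i}(\bPi)\ne0\}$.
\end{enumerate}
\end{theorem}

The formula in (3) agrees with the one found, under different hypotheses, in \cite[Section~4]{AO}. The proof of the theorem rests on the following triangle.

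\begin{construction}
Choose a cofibrant resolution of $A$ as a graded DG $A$-$\bPi$-bimodule. Then $W=\RHom_{\bPi}(A,A)$ becomes a complex of graded $A$-bimodules, with $\Ho^0(W)=A$. Since \eqref{eq.CY} is natural and homogeneous, we have $\Ho^{n+1}(W)\cong DA(1)$ as graded bimodules. All other cohomology vanishes by \eqref{eq.star}. Truncation gives a triangle
\begin{equation}\label{eq.W}
A\to W\to DA(1)[-n-1]\to A[1]
\end{equation}
in the derived category of graded $A$-bimodules.
\end{construction}

\begin{lemma}\label{lem.oneside}
For $X\in\modu A$ we have $\Ext^i_A(X,A)\cong\Ext^i_{\bPi}(X,A)$ if $i\le n$, and $\Ext^i_A(X,A)=0$ if $i>n$.
\end{lemma}

\begin{proof}
By adjunction $\RHom_A(X,W)\cong\RHom_{\bPi}(X,A)$. Hence \eqref{eq.W} gives a triangle
\[ \RHom_A(X,A)\to\RHom_{\bPi}(X,A)\to DX[-n-1]\to. \]
This proves the first claim, and the vanishing for $i\ge n+3$. It also gives an exact sequence
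\[ 0\to\Ext^{n+1}_A(X,A)\to\Ext^{n+1}_{\bPi}(X,A)\to DX\to\Ext^{n+2}_A(X,A)\to0. \]
By \eqref{eq.CY} both middle terms have dimension $\dim X$, so the outer terms have equal dimension. Applying this to $\Omega X$ we see that $\Ext^{n+2}_A(X,A)=0$. Hence also $\Ext^{n+1}_A(X,A)=0$.
\end{proof}

This bounds the injective dimension of $A$ as a right module. For the other side we show that \eqref{eq.star} is left-right symmetric. The second step below is Bridgeland's splitting argument for Calabi-Yau categories \cite{Br}.

\begin{proposition}\label{prop.sym}
We have $\Ext^i_{\bPi^{\op}}(A,A)=0$ for $1\le i\le n$.
\end{proposition}

\begin{proof}
Consider the adjoint functors $\mathtt F=-\Lot_{\bPi}I$ and $\mathtt G=\RHom_{\bPi}(I,-)$ on $\DD(\bPi)$. Both preserve finite dimensionality of the total cohomology. In this proof $\Hom$ is taken in $\DD(\bPi)$.

\textsc{Step I:} We show that $\mathtt F$ is fully faithful. We repeatedly use the triangle $I\to\bPi\to A\to I[1]$.

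The map $\Hom(A,A)\to\Hom(\bPi,A)$ is bijective. Together with \eqref{eq.star} this gives
\begin{equation}\label{eq.GA}
\Hom(I,A[i])=0\quad\text{for }i\ne n,\qquad\Hom(I,A[n])\cong\Hom(A,A[n+1]).
\end{equation}
By \eqref{eq.CY} we have $\Hom(A,\bPi[i])=0$ for $i\ne n+1$. Since $\Ho^i(\bPi)=0$ for $i>0$, restriction $\Ho^i(\bPi)\to\Hom(I,\bPi[i])$ is bijective for $i\ne n$, and $\Hom(I,\bPi[n])\cong\Hom(A,\bPi[n+1])$.

So the map $\Hom(I,\bPi[n])\to\Hom(I,A[n])$ is identified with the map $\Hom(A,\bPi[n+1])\to\Hom(A,A[n+1])$. By \eqref{eq.CY} this is dual to the bijection $\Hom(A,A)\to\Hom(\bPi,A)$, hence it is bijective. Applying $\Hom(I,-)$ to the triangle, we conclude that $\Hom(I,I[n])=0$, and that $\Hom(I,I[i])\to\Hom(I,\bPi[i])$ is bijective for $i\ne n$.

Therefore left multiplication $\Ho^i(\bPi)\to\Hom(I,I[i])$ is bijective for all $i$. As $I$ is compact, $\mathtt F$ is fully faithful.

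\textsc{Step II:} We show that the counit $\mathtt{FG}A\to A$ is an isomorphism. Its cone $C$ satisfies $\mathtt GC=0$ by Step~I. Hence
\[ D\Hom(C,\mathtt{FG}A[1])\cong\Hom(\mathtt{FG}A,C[n])\cong\Hom(\mathtt GA,\mathtt GC[n])=0. \]
So $C$ is a direct summand of $A$, and in particular a module. Now
\[ D\Hom(C,A)\cong\Hom(A,C[n+1])\cong\Hom(I,C[n])=\Ho^n(\mathtt GC)=0, \]
and therefore $C=0$.

\textsc{Step III:} By \eqref{eq.GA} the cohomology of $\mathtt GA$ is concentrated in cohomological degree $n$, where it is the right module $\Ho^{n+1}(W)\cong DA$. Thus $\mathtt GA\cong DA[-n]$, and
\[ \Ext^i_{\bPi^{\op}}(A,A)\cong\Hom(DA,DA[i])\cong\Hom(\mathtt{FG}A,A[i])\cong\Ext^i_{\bPi}(A,A).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gor}]
(1) By Proposition~\ref{prop.sym} we may apply Lemma~\ref{lem.oneside} to both $A$ and $A^{\op}$.

(2) Let $Y\in\DD_A$. Since $A$ is perfect over $\bPi$, we have $Y\Lot_AW\cong\RHom_{\bPi}(A,Y)\in\DD_A$. For $X\in\modu A$ the complex
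\[ \RHom_A(X,\RHom_{\bPi}(A,Y))\cong\RHom_{\bPi}(X,Y) \]
has bounded cohomology. So $Y\Lot_AW$ has finite injective dimension, and by (1) it is perfect. The connecting morphism of \eqref{eq.W} thus induces a natural isomorphism $Y\Lot_ADA(1)[-n-1]\cong Y[1]$ in the stable category, both for graded and for ungraded $Y$. This means that the Serre functor $-\Lot_ADA[-1]$ is isomorphic to $(-1)[n+1]$.

(3) If $J=0$, then $I$ has its highest cohomology in cohomological degree $-s$, and this cohomology is $\Ho^{-s}(\bPi)$. For $X\in\modu A$ and $0\le i\le n$, Lemma~\ref{lem.oneside} and \eqref{eq.CY} give
\[ D\Ext^i_A(X,A)\cong\Ext^{n+1-i}_{\bPi}(A,X)\cong\Hom_{\bPi}(I,X[n-i]). \]
This vanishes for $n-i<s$. Taking $i=0$ and $X=A$ shows that $s\le n$. For $i=n-s$ we obtain $\Hom_A(\Ho^{-s}(\bPi),X)$. This is non-zero if $X$ is the lowest non-zero graded component of $\Ho^{-s}(\bPi)$, regarded as a quotient module.
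\end{proof}

\section{The stable category of a rigid quotient}

The aim of this section is the following result. Together with Theorem~\ref{thm.gor} it proves Theorem~\ref{thm.B}.

\begin{theorem}\label{thm.equiv}
Let $A$ be a rigid quotient of $\tL$.
\begin{enumerate}
\item $T$ is Cohen-Macaulay, $\gld\Gamma\le n+1$, and $-\Lot_\Gamma T\colon\DD_\Gamma\to\sCM^\Z(A)$ is a triangle equivalence.
\item There is a triangle equivalence $\CC^{n+1}_\Gamma\approx\sCM(A)$ sending $\Gamma$ to $T$. In particular $T$ is an $(n+1)$-cluster tilting object in $\sCM(A)$.
\end{enumerate}
\end{theorem}

\subsection{A tilting object}

We begin with the vanishing of self-extensions.

\begin{proposition}\label{prop.tilting}
Let $A$ be a rigid quotient. Then $T\in\CM^\Z(A)$, and
\begin{enumerate}
\item $\sHom^\Z_A(T,T(j)[i])=0$ for all $i>0$ and $j\ge0$;
\item $\sHom^\Z_A(T,T[i])=0$ for all $i<0$, and the natural map $\Gamma\to\sHom^\Z_A(T,T)$ is bijective.
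\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas~\ref{lem.key} and \ref{lem.oneside} show that $\Ext^i_A(T,A)=0$ for all $i>0$, so $T$ is Cohen-Macaulay. We obtain a graded complete resolution $P$ of $T$ by splicing the minimal projective resolution $\cdots\to P^{-1}\to P^0$ of $T$ with the dual $P^1\to P^2\to\cdots$ of the minimal projective resolution of $\Hom_A(T,A)$.

(1) For $m\le0$ the module $P^m$ is generated in non-negative degrees. So for $i>0$ the space $\Ho^i\Hom^\Z_A(P,Y)$ depends only on $Y_{\ge0}$. For $j\ge0$ we have $T_b(j)_{\ge0}=A(b+j)_{\ge0}$. Hence $\sHom^\Z_A(T,T_b(j)[i])\cong\sHom^\Z_A(T,A(b+j)[i])=0$.

(2) By Lemma~\ref{lem.hom}(2) the left module $\Hom_A(T,A)$ is concentrated in positive degrees. So for $m\ge1$ the module $P^m$ is generated in negative degrees, and $\Hom^\Z_A(P^m,T)=0$. Thus $\Ho^i\Hom^\Z_A(P,T)$ vanishes for $i<0$ and equals $\End^\Z_A(T)$ for $i=0$. Now use Lemma~\ref{lem.hom}(3).
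\end{proof}

Generation holds in greater generality, by a version of the arguments in \cite{Ya,KMY}. For subcategories $\mathscr X$ and $\mathscr Y$ of a triangulated category, $\mathscr X*\mathscr Y$ denotes the objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathscr X$ and $Y\in\mathscr Y$. We write $\langle T\rangle_m$ for the direct summands of objects in $\mathscr X*\cdots*\mathscr X$ ($m$ factors), where $\mathscr X=\add\{T[i]\mid i\in\Z\}$.

\begin{lemma}\label{lem.gen}
Let $A=A_0\oplus\cdots\oplus A_\ell$ be a finite dimensional graded Iwanaga-Gorenstein algebra with $A_0=\Lambda$, and $T=\bigoplus_{a\ge1}A(a)_{\ge0}$. There is $m\ge1$ such that the following hold in $\sCM^\Z(A)$.
\begin{enumerate}
\item Every module concentrated in degrees $-\ell,\dots,-1$ belongs to $\add T[1]*\cdots*\add T[m]$.
\item $\sCM^\Z(A)=\langle T\rangle_m$.
\end{enumerate}
\end{lemma}

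\begin{proof}
The graded modules concentrated in degrees $-\ell,\dots,-1$ are the modules over a triangular matrix algebra $\nabla$ with diagonal entries $\Lambda$. So $\gld\nabla$ is finite, and we put $m=\gld\nabla+1$. The projective generator $\nabla$ corresponds to $\bigoplus_{a=1}^\ell A(a)_{<0}$, which is isomorphic to $T[1]$ in $\sCM^\Z(A)$. This proves (1).

We have $\DD_\nabla=\langle\nabla\rangle_m$ (see \cite[Section~7]{Ro}). So for (2) it suffices to show that $\DD_\nabla\to\sCM^\Z(A)$ is dense. Let $X$ be a bounded complex of graded modules.

Suppose the highest degree occurring in its cohomology is $t\ge0$. We may assume $X_{>t}=0$. A finite injective resolution $X_t\to Q$ over $\Lambda$ induces a map $X\to\Hom_\Lambda(A,Q)(-t)$. Its target is a bounded complex of injective $A$-modules, hence perfect. The map is a quasi-isomorphism in all degrees $\ge t$. Replacing $X$ by its cocone does not change the object of $\sCM^\Z(A)$, and it lowers $t$. So we may assume that the cohomology of $X$ is concentrated in negative degrees.

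Now suppose its lowest degree is $u<-\ell$. We may assume $X_{<u}=0$. A finite projective resolution $Q\to X_u$ over $\Lambda$ induces a map $Q\otimes_\Lambda A(-u)\to X$ which is a quasi-isomorphism in degree $u$. Its source is perfect and concentrated in degrees $u,\dots,u+\ell$, all of which are negative. Passing to the cone raises $u$. After finitely many steps the cohomology lies in degrees $-\ell,\dots,-1$, and then $X$ is quasi-isomorphic to the complex of $\nabla$-modules $(X_{\ge-\ell})_{<0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.equiv}\textup{(1)}]
By Proposition~\ref{prop.tilting} and Lemma~\ref{lem.gen} the functor $-\Lot_\Gamma T\colon\perf\Gamma\to\sCM^\Z(A)$ is an equivalence, and $\perf\Gamma=\langle\Gamma\rangle_m$.

Let $M\in\modu\Gamma$, and let $Q\in\perf\Gamma$ consist of the first $m+2$ terms of a projective resolution of $M$. The $m$ connecting maps $M\to\Omega M[1]\to\cdots\to\Omega^mM[m]$ vanish on cohomology. By the ghost lemma (see \cite[Section~4]{Ro}) their composition with $Q\to M$ is zero. Since $\Hom(M,\Omega^mM[m])\to\Hom(Q,\Omega^mM[m])$ is injective, the canonical class in $\Ext^m_\Gamma(M,\Omega^mM)$ vanishes. So $\Omega^{m-1}M$ is projective. Thus $\gld\Gamma<\infty$ and $\perf\Gamma=\DD_\Gamma$.

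Equivalences commute with Serre functors. So by Theorem~\ref{thm.gor}(2) and Proposition~\ref{prop.tilting}(1) we have
\[ \Ext^i_\Gamma(D\Gamma,\Gamma)\cong\sHom^\Z_A(T,T(1)[i-n-1])=0\qquad\text{for }i>n+1. \]
As $\gld\Gamma$ is finite, it is the largest $i$ with $\Ext^i_\Gamma(D\Gamma,\Gamma)\ne0$. Hence $\gld\Gamma\le n+1$.
\end{proof}

\subsection{The \texorpdfstring{$(n+1)$}{(n+1)}-Amiot cluster category and \texorpdfstring{$\sCM(A)$}{the stable category}}

We now forget the grading.

\begin{proof}[Proof of Theorem~\ref{thm.equiv}\textup{(2)}]
Let $P$ be a graded complete resolution of $T$. Let $G_j$ be the complex of graded morphisms from $P$ to $P(j)$, and $G=\bigoplus_{j\in\Z}G_j$. This is a graded DG algebra with $\Ho^i(G_j)=\sHom^\Z_A(T,T(j)[i])$. It is quasi-isomorphic to the ungraded endomorphism DG algebra of $P$, because $\sHom_A(T,T[i])$ is the direct sum of these spaces over all $j$.

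By (1) we have $\sCM^\Z(A)=\thick T$. Simple $A$-modules are gradable, so the image of $\sCM^\Z(A)$ generates $\sCM(A)$ as a triangulated category. In particular $\sCM(A)=\thick T$. Both categories are algebraic and idempotent complete. So by \cite{K0} we have equivalences
\[ \sCM^\Z(A)\approx\perf^\Z G\qquad\text{and}\qquad\sCM(A)\approx\perf G, \]
which send $T$ to $G$ and are compatible with forgetting the grading. It follows that $\perf^\Z G=\thick G$, and Theorem~\ref{thm.HI} applies.

By Proposition~\ref{prop.tilting} the cohomology of $G_0$ is $\Gamma$, in cohomological degree $0$. By Theorem~\ref{thm.gor}(2) we have isomorphisms
\[ \Ho^i(G_{-1})\cong D\sHom^\Z_A(T,T[n+1-i]), \]
which are natural in both copies of $T$. So the only cohomology of $G_{-1}$ is the $\Gamma$-bimodule $D\Gamma$, in cohomological degree $n+1$. Let $G_0'\subseteq G_0$ be the truncation of $G_0$ to non-positive cohomological degrees. The maps $G_0\leftarrow G_0'\to\Gamma$ are quasi-isomorphisms of DG algebras. A DG $G'_0$-bimodule with a single cohomology group is quasi-isomorphic to that group, placed in the same cohomological degree. Thus the pair $(G_0,G_{-1})$ is quasi-isomorphic to $(\Gamma,D\Gamma[-n-1])$.

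We obtain an equivalence $\perf(\Gamma/D\Gamma[-n-1])\approx\sCM(A)$ sending the free module to $T$. It matches the image of $\DD_\Gamma$ with that of $\sCM^\Z(A)$. The latter generates $\sCM(A)$ as a triangulated category, so the left-hand side is $\CC^{n+1}_\Gamma$. In particular $\CC^{n+1}_\Gamma$ is $\Hom$-finite, and the last claim follows from Theorem~\ref{thm.amiot}.
\end{proof}

\subsection{Examples of rigid quotients}\label{subsect.examples}

Let us say that $\Lambda$ is \emph{$n$-split} if $\tL_a$ is a direct summand of $\Se_n^{-a}\Lambda$ in $\DD_\Lambda$ for all $a\ge0$.

\begin{proposition}\label{prop.split}
\begin{enumerate}
\item If $\Lambda$ is $n$-split, then $\tL/\tL_{\ge r}$ is a rigid quotient for every $r\ge1$. If moreover $\Lambda$ is $\tau_n$-finite, then $\tL$ itself is a rigid quotient.
\item Hereditary algebras are $1$-split. All $n$-representation-finite and all $n$-representation-infinite algebras are $n$-split.
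\item If $\Lambda'$ is $n'$-split and $\Lambda''$ is $n''$-split, then $\Lambda'\otimes_k\Lambda''$ is $(n'+n'')$-split. The degree $a$ part of its preprojective algebra is $\tL'_a\otimes_k\tL''_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The space $\Ext^i_\Lambda(\tL_a,\tL_b)$ is a direct summand of $\Ho^i(\Se_n^{a-b}\Lambda)$. By \eqref{eq.aisles} and $\Se_n\Lambda=D\Lambda[-n]$, this vanishes if $a\le b$ and $i>0$, and also if $a>b$ and $i<n$. So $\tL$ is $n$-rigid, and $\Hom_{\tL}(\tL_{\ge r},\tL_{<r})\cong\Hom_\Lambda(\tL_r,\tL_{<r})=0$.

(2) Over a hereditary algebra every complex is the direct sum of its shifted cohomology groups. In the other two cases, for $P$ indecomposable projective and $a\ge0$, the object $\Se_n^{-a}P$ is a module or belongs to $\DD_\Lambda^{\le-n}$. For $n$-representation-finite algebras this is shown in the proof of \cite[Theorem~3.1]{IO}. For $n$-representation-infinite algebras it is a module by definition \cite{HIO}.

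(3) We have $\Se_{n'+n''}^{-a}(\Lambda'\otimes_k\Lambda'')\cong\Se_{n'}^{-a}\Lambda'\otimes_k\Se_{n''}^{-a}\Lambda''$. Both factors have no cohomology in positive cohomological degrees, so the claims follow from the K\"unneth formula.
\end{proof}

\begin{example}
Let $Q_1,\dots,Q_n$ be connected acyclic quivers, with $Q_1$ of Dynkin type, and let $\Lambda=kQ_1\otimes_k\cdots\otimes_kkQ_n$. Then $\tL$ is the Segre product of the classical preprojective algebras of the $Q_i$. It is finite dimensional, and Theorems~\ref{thm.gor} and \ref{thm.equiv} apply to it.

If $Q_2,\dots,Q_n$ are not Dynkin, then $\Ho^{-1}(\bPi)\ne0$, since some $\Se_1^{-a}kQ_1$ has a summand $P[1]$ with $P$ projective. So $\tL$ has Gorenstein dimension $n-1$, and for $n\ge3$ the vosnex property fails.

The same happens if all $Q_i$ are of type $A_2$, as $\Se_1^{-1}kA_2$ is the sum of a simple injective module and a shifted simple projective module. In this case $\tL_{>0}$ is one-dimensional, so $\sCM(\tL)\approx\CC^{n+1}_k$.
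\end{example}

\begin{example}
Let $\Lambda$ be $n$-complete in the sense of \cite{I1}, for instance one of the higher Auslander algebras of Dynkin type constructed there. Then $\Lambda$ is $\tau_n$-finite, and $D\tL=\bigoplus_{a\ge0}\tau_n^aD\Lambda$ is $n$-rigid by definition. So our results apply to $\Lambda^{\op}$. Since $\sCM(\tL)\approx\sCM(\tL^{\op})^{\op}$, the category $\sCM(\tL)$ is $(n+1)$-Calabi-Yau and has an $(n+1)$-cluster tilting object.
\end{example}

\section{The necessity of rigidity}

From now on $\Lambda$ is $\tau_n$-finite and $A=\tL$.

\subsection{The converse}

Theorems~\ref{thm.gor} and \ref{thm.equiv} show that condition (a) of Theorem~\ref{thm.A} implies (b), (c) and the final assertions. Condition (b) implies (d) by Theorem~\ref{thm.amiot}. The following result therefore completes the proof of Theorem~\ref{thm.A}.

\begin{theorem}\label{thm.converse}
Each of the conditions \textup{(c)} and \textup{(d)} of Theorem~\ref{thm.A} implies that $\tL$ is an $n$-rigid $\Lambda$-module.
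\end{theorem}

\begin{proof}
We regard $\Lambda$-modules as graded $A$-modules concentrated in degree $0$. For $b\ge0$ there is an exact sequence
\begin{equation}\label{eq.layers}
0\to T_{b+1}(-1)\to T_b\to A_b\to0.
\end{equation}
Fix $a\ge1$. We have to show that $\Ext^i_\Lambda(A_a,A_b)=0$ for $b\ge0$ and $0<i<n$.

Assume (d). The degree $0$ part of the minimal graded projective resolution of $T_a$ is a projective resolution of $A_a$ over $\Lambda$. So $\Ext^i_\Lambda(A_a,A_b)$ is a direct summand of $\Ext^i_A(T_a,A_b)$. By \eqref{eq.layers} the latter space lies in an exact sequence between $\Ext^i_A(T_a,T_b)$ and $\Ext^{i+1}_A(T_a,T_{b+1})$, and both vanish for $0<i<n$.

Now assume (c). Let $P$ be a graded complete resolution of $T_a$, and $X=(P\otimes_A\Lambda)_0$. This is a complex of finitely generated projective $\Lambda$-modules, and
\begin{equation}\label{eq.rep}
\Ho^i\Hom_\Lambda(X,Y)\cong\sHom^\Z_A(T_a,Y[i])
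\end{equation}
naturally in $Y\in\modu\Lambda$. By (c), for $b\ge0$ the space $\sHom^\Z_A(T_a,T_b[i])$ vanishes unless $i=0$, and the space
\[ \sHom^\Z_A(T_a,T_{b+1}(-1)[i+1])\cong D\sHom^\Z_A(T_{b+1},T_a[n-i]) \]
vanishes unless $i=n$. So \eqref{eq.layers} gives
\begin{equation}\label{eq.Xrigid}
\Ho^i\Hom_\Lambda(X,A_b)=0\qquad\text{for }0<i<n.
\end{equation}
It suffices to show that $X$ is homotopy equivalent to a projective resolution of a module which has $A_a$ as a direct summand.

For $b=0$ the sequence \eqref{eq.layers} is compatible with left multiplication by $\Lambda$, and its middle term is projective. Hence $\Hom_\Lambda(X,\Lambda)$ has cohomology only in cohomological degree $n$, where it is the left $\Lambda$-module
\[ D\sHom^\Z_A(T_1,T_a)\cong D\Hom_\Lambda(E,A_a)=D(\tau_nA_a). \]
Since $\gld\Lambda<\infty$, it follows that $\Hom_\Lambda(X,\Lambda)$, and hence $X$, is homotopy equivalent to a bounded complex of finitely generated projective modules. Moreover $\Se_nX\cong\tau_nA_a$. By \eqref{eq.aisles} we get
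\[ X\in\DD_\Lambda^{\le0}\qquad\text{and}\qquad\Ho^0(X)\cong\tau_n^-\tau_nA_a. \]
As $A_a=\tau_n^-A_{a-1}$, the triangle identity of the adjunction shows that $A_a$ is a direct summand of $\Ho^0(X)$.

Finally consider the exact sequence $0\to D\Lambda\to DA\to(DA)_{<0}\to0$. Its middle term is perfect, so Lemma~\ref{lem.gen}(1) gives $D\Lambda\in\add T*\cdots*\add T[m-1]$ in $\sCM^\Z(A)$. By (c) and \eqref{eq.rep} we obtain
\[ D\Ho^{-i}(X)\cong\sHom^\Z_A(T_a,D\Lambda[i])=0\qquad\text{for }i>0. \]
So $X\cong\Ho^0(X)$ in $\DD_\Lambda$, and the claim follows from \eqref{eq.Xrigid}.
\end{proof}

\begin{remark}
The criterion concerns the equivalence in the form (b) or (c). We do not claim that the Iwanaga-Gorenstein and Calabi-Yau properties alone imply rigidity. By Section~\ref{sect.gor} they already follow from \eqref{eq.star}.
\end{remark}

Without rigidity, even the Iwanaga-Gorenstein property can fail.

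\begin{example}\label{ex.nongor}
Let $n\ge3$. Consider the quiver $0\to1\to\cdots\to n$ with one further vertex $*$ and one further arrow $*\to2$. Let $\Lambda$ be the corresponding algebra with radical square zero. Then $\gld\Lambda=n$, and $S_0$ is the only simple module of projective dimension $n$. The only indecomposable injective modules with composition factor $S_0$ are $S_0$ and the projective module $P_0$. Hence
\[ E\cong\Ext^n_\Lambda(S_0,\Lambda)\cong\Ext^1_\Lambda(S_{n-1},\Lambda). \]
This space is one-dimensional, because only one arrow ends in $n$. So $\tL$ is the algebra with radical square zero obtained by adding an arrow $n\to0$. Over $\tL$, the module $S_*$ is injective, and its syzygy $S_2$ has infinite projective dimension.
\end{example}

\subsection{Self-injectivity without \texorpdfstring{$n$}{n}-representation-finiteness}

We now show that the conclusion can fail even when the Gorenstein dimension is zero.

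\begin{theorem}\label{thm.surface}
For every $n\ge3$ there is an algebra $\Lambda$ of global dimension $n$ with the following properties.
\begin{enumerate}
\item $\tL$ is the trivial extension of $\Lambda$ by a twist of $D\Lambda$. In particular it is finite dimensional and self-injective.
\item $\Ext^{n-1}_\Lambda(D\Lambda,\Lambda)\ne0$. In particular $\Lambda$ is not $n$-representation-finite.
\item $\smod\tL$ is not $m$-Calabi-Yau for any $m\ge0$. In particular it is not equivalent to the $(n+1)$-Amiot cluster category of any algebra of global dimension at most $n+1$.
\end{enumerate}
\end{theorem}

We may assume that $k$ has at least three elements. Otherwise we work over a quadratic extension and restrict scalars at the end.

\begin{construction}
Choose distinct $c_1,c_2,c_3\in k$. The cubic forms $f=\prod_i(x-c_iz)$ and $g=\prod_i(y-c_iz)$ meet transversally in nine points $p_1,\dots,p_9$ of $\mathbb P^2$. Let $Z$ be the blow-up of $\mathbb P^2$ in these points, with exceptional curves $C_1,\dots,C_9$, and let $L$ be the pullback of a line. The anticanonical bundle $\omega^{-1}=\OO(3L-\sum C_i)$ is generated by the two sections $f$ and $g$. So we have an exact Koszul sequence
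\begin{equation}\label{eq.koszul}
0\to\omega\to\OO^{\oplus2}\to\omega^{-1}\to0.
\end{equation}
We put
\[ \VV=\OO\oplus\bigoplus_{i=1}^9\OO(C_i)\oplus\OO(L)\oplus\OO(2L)\qquad\text{and}\qquad\Delta=\End_Z(\VV). \]
\end{construction}

The bundle $\VV$ is a known tilting bundle (see \cite{HP}), and we recall why. It generates the derived category by Orlov's blow-up formula \cite{Or}, since $\OO(C_i)/\OO\cong\OO_{C_i}(-1)$. The derived push-forward to $\mathbb P^2$ of a line bundle summand of $\VV^\vee\otimes\VV$ is either $\OO(d)$ with $d\ge-2$, or $\mathscr I_{p_i}(d)$ with $d\ge0$. None of these has higher cohomology.

So $\Delta$ is a directed algebra with $12$ simple modules, and $\RHom_Z(\VV,-)$ is an equivalence from $\DD^{\rm b}(\operatorname{coh}Z)$ to $\DD_\Delta$. Under it $-\otimes\omega[2]$ corresponds to $\Se$. The idea of reading off the global dimension from an anticanonical twist is taken from \cite{BF}.

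\begin{lemma}\label{lem.surface}
\begin{enumerate}
\item As bimodules, $\Ext^2_\Delta(D\Delta,\Delta)\cong\Delta^{\oplus2}$ and $\Ext^3_\Delta(D\Delta,\Delta)\cong D\Delta$. All other $\Ext^i_\Delta(D\Delta,\Delta)$ vanish. In particular $\gld\Delta=3$.
\item For $j\ge1$, the $j$-th derived tensor power of $D\Delta$ over $\Delta$ has a cohomology group of dimension at least $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have bimodule isomorphisms
\[ \Ext^i_\Delta(D\Delta,\Delta)\cong\Hom(\Delta,\Se^{-1}\Delta[i])\cong\Ext_Z^{i-2}(\VV,\VV\otimes\omega^{-1}). \]
Tensor \eqref{eq.koszul} with $\VV$ and apply $\RHom_Z(\VV,-)$. The middle term becomes $\Delta^{\oplus2}$. By Serre duality the left term becomes $D\Delta[-2]$. The long exact sequence shows that $\Ext^i_Z(\VV,\VV\otimes\omega^{-1})$ is $\Delta^{\oplus2}$ for $i=0$, is $D\Delta$ for $i=1$, and vanishes otherwise. Since $\Delta$ is directed its global dimension is finite, and hence equal to $3$.

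(2) This tensor power is $\Se^j\Delta\cong\RHom_Z(\VV,\VV\otimes\omega^j)[2j]$. One of its cohomology groups has the vector space $\Ho^2(Z,\omega^j)\cong D\Ho^0(Z,\omega^{1-j})$ as a direct summand. The $j$ sections $f^ig^{j-1-i}$ of $\omega^{1-j}$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.surface}]
Let $K$ be the path algebra of $\circ\leftarrow\circ\to\circ$. Its inverse Auslander-Reiten translation maps the three indecomposable projective modules to the three indecomposable injective modules. So $\Se_1^{-1}K\cong DK$ as right modules. Since $\Se_1^{-1}$ is an equivalence, $\RHom_K(DK,K)[1]$ is the bimodule $DK$ twisted by an automorphism. We put
\[ \Lambda=\Delta\otimes_kK^{\otimes(n-3)}. \]

By Lemma~\ref{lem.surface}(1) and the K\"unneth formula, we have $\gld\Lambda=n$ and $\Ext^{n-1}_\Lambda(D\Lambda,\Lambda)\ne0$, and $E$ is the bimodule $D\Lambda$ twisted by an automorphism. An $n$-cluster tilting module would be $n$-rigid and contain $\Lambda\oplus D\Lambda$ in its additive closure, so (2) follows. Since $E$ is injective, $E\otimes_\Lambda E=\tau_n^-E=0$. Hence $\tL=\Lambda\ltimes E$, which is a Frobenius algebra. This proves (1).

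For (3) we compute the graded complex $N=\Lambda\Lot_{\tL}\Lambda$. The algebra $\tL$ acts on $E$ through $\Lambda$, so $E\Lot_{\tL}\Lambda\cong E\Lot_\Lambda N$. The exact sequence $0\to E(-1)\to\tL\to\Lambda\to0$ of $\Lambda$-$\tL$-bimodules now gives $N_0\cong\Lambda$ and $N_j\cong E\Lot_\Lambda N_{j-1}[1]$ for $j\ge1$. So $N_j$ is a shift of the $j$-th derived tensor power of $E$.

This power is the tensor product over $k$ of the $j$-th derived tensor power of $D\Delta$ with a non-zero complex. By Lemma~\ref{lem.surface}(2), the dimensions of the spaces $\Tor_i^{\tL}(\Lambda,\Lambda)$ are unbounded. Hence so are the dimensions of the syzygies $\Omega^i\Lambda$ of the $\tL$-module $\Lambda$.

The Serre functor of $\smod\tL$ is $\nu\Omega$, where $\nu$ is the twist by the Nakayama automorphism. If this category were $m$-Calabi-Yau with $m\ge0$, then we would have $\Omega^{m+1}\cong\nu^{-1}$. As $\nu$ preserves dimensions, the syzygies of every module would have bounded dimension, a contradiction. The last claim follows from Theorem~\ref{thm.amiot}.
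\end{proof}

\end{document}
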